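# Minimax rates for F-score classification for all smoothness and margin exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chzhen proved that the excess F-score can be made $O(n^{-(1+\alpha)\beta/(2\beta+d)})$ under $\beta$-Hölder smoothness, the $\alpha$-margin condition and the strong density assumption. He showed that this rate is optimal when $\alpha\beta\le d$. We determine the minimax rate for all $(\alpha,\beta,d)$. When $\alpha\beta>d$, the exponent $\alpha$ must be replaced by $\max\{\alpha,1/\lfloor d/\alpha\rfloor\}$. For $d\ge2$ and $\alpha\le d$, the known rate is therefore optimal, even when it is faster than $1/n$. For $d=1$ it can be improved polynomially, and the true exponent is a step function of $\alpha$. If $\alpha\min(\beta,1)>d$, the risk is exponentially small. Our upper bounds need no lower bound on $P(Y=1)$. The same rates hold for the misclassification risk, which settles the range left open by Audibert and Tsybakov.

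## 1. Setting and previous results

Let $(X,Y)\in\mathbb R^d\times\{0,1\}$, $\eta(x)=P(Y=1\mid X=x)$ and $\pi=P(Y=1)>0$. Fix $b>0$. As in [3], the normalized $F_b$-score of a classifier $g$ is
$$F(g)=\frac{P(Y=1,\,g(X)=1)}{b^2\pi+P_X(g=1)}.$$
The function $H(u)=E(\eta(X)-u)_+-b^2\pi u$ is continuous and strictly decreasing, with $H(0)>0>H(1)$. Let $\theta$ be its zero, and put $f=\eta-\theta$ and $g^*=\mathbf 1\{f>0\}$. Since $b^2\pi\theta=Ef_+$,
$$\theta(b^2\pi+Eg)-E\eta g=Ef_+-Efg=E|f|\mathbf 1\{g\ne g^*\}.$$
Hence $\max_gF(g)=F(g^*)=\theta$, and the excess score is (see [3, 9])
$$\mathcal E(g):=\theta-F(g)=\frac{E|f|\mathbf 1\{g\neq g^*\}}{b^2\pi+P_X(g=1)}.\tag{1}$$
For the misclassification risk one has instead $\theta=1/2$ and $\mathcal E(g)=2E|f|\mathbf 1\{g\ne g^*\}$.

Fix positive $\alpha,\beta,L,C_0,c_0,r_0$ and $0<\mu_-\le\mu_+$. Let $\ell=\lceil\beta\rceil-1$. Write $T_x^j$ for the Taylor polynomial of degree $j$ at $x$, and $\lambda$ for Lebesgue measure. The assumptions are those of [1, 3].

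- **(H)** $\eta:\mathbb R^d\to[0,1]$ is $C^\ell$, and $|\eta(y)-T^\ell_x\eta(y)|\le L|y-x|^\beta$ for all $x,y$.
- **(D)** $P_X$ has a density that lies in $[\mu_-,\mu_+]$ on a compact set $A$ and vanishes elsewhere. Moreover, $\lambda(A\cap B(x,r))\ge c_0\lambda(B(x,r))$ for all $x\in A$ and $r\le r_0$.
- **(M)** $P_X(0<|f|\le t)\le C_0t^\alpha$ for all $t>0$.

Let $\mathcal P_F$ be the class of laws satisfying these conditions with the F-score threshold, and let $\mathcal P_F(p)=\{P\in\mathcal P_F:\pi\ge p\}$. Let $\mathcal P_{01}$ be the class defined with $\theta=1/2$. In [3], (M) is required only for $t\le\delta_0$; this changes nothing except the value of $C_0$. Write
$$R_n(a)=n^{-(1+a)\beta/(2\beta+d)}.$$

**Previous results.**

- Audibert and Tsybakov [1, Theorems 3.3 and 3.5] proved the upper bound $CR_n(\alpha)$ on $\mathcal P_{01}$, and a matching lower bound for $\alpha\beta\le d$. They point out that their lower bound does not cover $\alpha\beta>d$. That range contains every rate faster than $1/n$.
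- Chzhen [3] proved the same two statements on $\mathcal P_F(p)$. His upper-bound constant diverges as $p\to0$. This improved the rate $R_n(\min(\alpha,1))$ of Yan et al. [7]. He also estimated $\theta$ at rate $n^{-\beta/(2\beta+d)}$.
- Singh and Khim [6] treat more general performance measures, with a bound containing a term of order $\sqrt{\log n/n}$. The recent anisotropic and adversarial minimax theory of Zhang, Peng and Yang [8] retains the restriction $\alpha\beta\le d$.
- For $\alpha=1$ and all $\beta$, Locatelli, Carpentier and Kpotufe [4] proved the lower bound $n^{-2\beta/(2\beta+d-1)}$ for active learning. This is smaller than $R_n(1)$.

To my knowledge, the minimax rate in the range $\alpha\beta>d$ had not been determined for either loss.

## 2. New results

With the convention $1/0=\infty$, define
$$k=\lfloor d/\alpha\rfloor,\qquad 
\bar\alpha=\begin{cases}\alpha,&\alpha\beta\le d,\\ \max\{\alpha,1/k\},&\alpha\beta>d.\end{cases}$$
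Constants $c,C>0$ may change from line to line. They depend only on $d$, $b$ and the parameters of (H), (D), (M). In lower bounds they may also depend on $p$.

**Theorem 1.** Let $d\ge1$ and $\alpha,\beta>0$ be arbitrary.

**(a)** For every $n$ there is a classifier $\hat g$, using only $n$ labeled observations, such that
$$\sup_{P\in\mathcal P_F}E\,\mathcal E(\hat g)\le\begin{cases}CR_n(\bar\alpha),&\bar\alpha<\infty,\\ Ce^{-cn},&\bar\alpha=\infty.\end{cases}$$

**(b)** Let $p\in(0,1)$. There are $r_*,C_*>0$, depending only on $d,\alpha,\beta,L,b,\mu_-,p$, with the following property. If $c_0\le(32\sqrt d)^{-d}$, $r_0\le r_*$ and $C_0\ge C_*$, then every classifier $\hat g$ based on $n$ labeled observations satisfies
$$\sup_{P\in\mathcal P_F(p)}E\,\mathcal E(\hat g)\ge\begin{cases}cR_n(\bar\alpha),&\bar\alpha<\infty,\\ ce^{-Cn},&\bar\alpha=\infty.\end{cases}$$
This holds even if $\hat g$ is given $P_X$ or any amount of unlabeled data.

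**(c)** Both statements also hold for the excess misclassification risk on $\mathcal P_{01}$.

If $d\ge2$ and $\alpha\le d$, then $k\alpha>d/2\ge1$, so $\bar\alpha=\alpha$. The theorem therefore gives the following complete list.

| Range | Minimax rate | Comparison with [1, 3] |
|---|---|---|
| $\alpha\beta\le d$ | $R_n(\alpha)$ | known rate, now uniform in $\pi$ |
| $d\ge2$, $\ d/\beta<\alpha\le d$ | $R_n(\alpha)$ | new lower bound |
| $d=1$, $\ 1/\beta<\alpha\le1$ | $R_n(1/\lfloor1/\alpha\rfloor)$ | new lower bound; faster upper bound unless $1/\alpha\in\mathbb N$ |
| $\alpha\min(\beta,1)>d$ | $e^{-\Theta(n)}$ | faster than $R_n(\alpha)$ |

For example, at $(d,\alpha,\beta)=(2,2,4)$ the minimax rate is $n^{-6/5}$. At $(1,3/5,3)$ it is $n^{-6/7}$, whereas [1, 3] give the upper bound $n^{-24/35}$.

Part (a) holds for all values of the constants. Some restriction on them is unavoidable in (b); for instance, the class is empty if $c_0>1/2$. As in [1, 3], the support $A$ varies over the class, and I make no lower-bound claim for a prescribed support such as a cube.

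The threshold rate of [3] can also be improved.

**Corollary 2.** There is an estimator $\tilde\theta$ with
$$\sup_{P\in\mathcal P_F}E|\tilde\theta-\theta|\le C\big(n^{-1/2}+R_n(\alpha)\big)=o\big(n^{-\beta/(2\beta+d)}\big).$$
If $2\alpha\beta\ge d$ and the constants are as in Theorem 1(b), the minimax rate for estimating $\theta$ is $n^{-1/2}$.

**Method and credit.** There are two main new ingredients. Proposition 5 shows that (M) automatically holds with exponent $\bar\alpha$. Case 2 of Section 6.2 constructs a support from a tree of cubes, on which $x_1^k$ has margin exponent $\bar\alpha$. Deleting one generation of the tree lets us perturb this function without destroying (M).

Local polynomial estimation, peeling and the hypercube method follow [1]. The plug-in threshold, and the use of opposite perturbations on two copies of the support, come from [3]. Perturbing a linear function, for $\alpha=1$, is an idea from [4]. The exponential regime is the easiest one. The conflict between smoothness and margin when $\alpha\min(\beta,1)>d$ was noted in [2], and exponential rates under an assumed hard margin appear in [1, Proposition 3.7].

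We use the Hoeffding and Bernstein inequalities, and the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality [5]: an empirical distribution function based on $m$ observations is at uniform distance more than $t$ from the true one with probability at most $2e^{-2mt^2}$. We also use the Bretagnolle–Huber inequality: the two error probabilities of any test between $P$ and $Q$ sum to at least $\frac12e^{-\mathrm{KL}(P,Q)}$.

## 3. Two elementary lemmas

**Lemma 3.** Under (H) there is a constant $M$ such that, for $|x-y|\le1$, multi-indices $|\nu|\le\ell$ and $0\le j\le\ell$,
$$|\partial^\nu\eta(x)-\partial^\nu\eta(y)|\le M|x-y|^{\beta-\ell},\qquad |\eta(y)-T_x^j\eta(y)|\le M|x-y|^{\min(\beta,j+1)}.$$

*Proof.* The polynomial $T_x^\ell\eta$ is bounded by $1+L$ on $B(x,1)$. By equivalence of norms on polynomials, all derivatives of $\eta$ of order at most $\ell$ are uniformly bounded. Together with (H), this gives the second inequality.

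Let $r=|x-y|$. The polynomial $T_x^\ell\eta-T_y^\ell\eta$ is bounded by $Cr^\beta$ on $B(y,r)$. After rescaling, equivalence of norms gives $|\partial^\nu T_x^\ell\eta(y)-\partial^\nu\eta(y)|\le Cr^{\beta-|\nu|}$. Also $|\partial^\nu T_x^\ell\eta(y)-\partial^\nu\eta(x)|\le Cr$. Since $0<\beta-\ell\le1$, the first inequality follows. ∎

For a polynomial $q$, let $\|q\|$ be the largest absolute value of its coefficients.

**Lemma 4.** Under (D) there is a constant $\delta>0$ such that, for all $x\in A$, $r\le r_0$ and $q$ of degree at most $\ell$,
$$P_X\{y\in B(x,r):|q((y-x)/r)|\ge\delta\|q\|\}\ge cr^d.$$

*Proof.* We have $\sup_{\|q\|=1}\lambda\{u\in B(0,1):|q(u)|<\delta\}\to0$ as $\delta\to0$. Otherwise compactness would produce a nonzero polynomial vanishing on a set of positive measure. Choose $\delta$ so that the supremum is at most $c_0\lambda(B(0,1))/2$. By (D), the set in the statement then has probability at least $\mu_-c_0\lambda(B(x,r))/2$. ∎

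## 4. The margin condition improves itself

**Proposition 5.** Assume (H), (D) and (M), for either choice of $\theta$. If $\bar\alpha<\infty$, then
$$P_X(0<|f|\le t)\le Ct^{\bar\alpha}\qquad\text{for all }t>0.$$
If $\bar\alpha=\infty$, there is a constant $t_0>0$ such that $|f(x)|\ge t_0$ whenever $x\in A$ and $f(x)\ne0$.

*Proof.* We may assume $\alpha\beta>d$. Then $k\le d/\alpha<\beta$, so $k\le\ell$. Put $\gamma=\min(\beta,k+1)$, so that $\gamma>d/\alpha\ge k$.

*Step 1.* We show that there is a constant $t_0>0$ such that
$$\max_{|\nu|\le k}|\partial^\nu f(x)|\ge t_0\qquad\text{whenever }x\in A,\ f(x)\ne0.\tag{2}$$
Fix such an $x$. Let $q_r(u)=T_x^kf(x+ru)$ and $\Lambda=(M+1)/\delta$. The function $r\mapsto r^{-\gamma}\|q_r\|$ is continuous and tends to infinity as $r\to0$.

Suppose it equals $\Lambda$ at some $r\le\min(r_0,1)$. By Lemma 3,
$$|f(y)-q_r((y-x)/r)|\le Mr^\gamma\qquad\text{on }B(x,r).$$
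On the set provided by Lemma 4 for $q_r$, we therefore have $r^\gamma\le|f|\le Cr^\gamma$. Now (M) gives
$$cr^d\le C_0(Cr^\gamma)^\alpha.$$
Since $\gamma\alpha>d$, this is impossible for $r\le r_1$, where $r_1\in(0,\min(r_0,1)]$ is a constant.

By continuity, $\|q_{r_1}\|>\Lambda r_1^\gamma$. The coefficients of $q_{r_1}$ are $r_1^{|\nu|}\partial^\nu f(x)/\nu!$, so (2) holds with $t_0=\Lambda r_1^\gamma$.

For $k=0$ this proves the proposition. For $k\ge1$ and $d\ge2$ we have $\bar\alpha=\alpha$, so there is nothing to prove.

*Step 2: $d=1$ and $k\ge1$.* Here $\bar\alpha=1/k$. Fix a constant $r\le\min(r_0,1)$ with $Mr^{\beta-\ell}\le t_0/2$. Take a maximal subset of $\{x\in A:f(x)\ne0\}$ whose points are at mutual distances greater than $r$. The intervals of radius $r/2$ about these points are disjoint, and each has probability at least $cr$. Hence there are at most $C$ points. The intervals $I$ of radius $r$ about them cover $\{x\in A:f(x)\ne0\}$.

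By (2) and Lemma 3, for each such $I$ there is $j\le k$ with $|f^{(j)}|\ge t_0/2$ throughout $I$. Let $t<\min(1,t_0/2)$ and
$$v=\lambda\{y\in I:|f(y)|\le t\}.$$
If $j=0$, then $v=0$. If $j\ge1$ and $v>0$, choose greedily $y_0,\dots,y_j$ in this set at mutual distances at least $v/(3j)$. The mean value theorem for divided differences gives
$$\frac{t_0}{2\,j!}\le\left|\sum_{i=0}^j\frac{f(y_i)}{\prod_{i'\ne i}(y_i-y_{i'})}\right|\le(j+1)\,t\,(3j/v)^j.$$
Thus $v\le Ct^{1/j}\le Ct^{1/k}$. Sum over the intervals and use the upper bound on the density. For larger $t$, the claim follows by increasing $C$. ∎

## 5. Upper bounds

### 5.1 Estimating $\eta$

The next lemma is essentially [1, Theorem 3.2]. Here $\|\cdot\|_q$ denotes the $L^q$ norm over the data.

**Lemma 6.** For $0<h\le\min(r_0,1)$ there is an estimator $\hat\eta:\mathbb R^d\to[0,1]$, based on $m$ observations, such that
$$\|\hat\eta(x)-\eta(x)\|_q\le C\Big(h^\beta+\sqrt{q/(mh^d)}\Big)\qquad\text{for all }x\in A,\ q\ge1.$$

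*Proof.* Let $U_i$ be the vector of monomials of degree at most $\ell$ in $(X_i-x)/h$, multiplied by $\mathbf 1\{|X_i-x|\le h\}$. Put
$$\Gamma=\frac1{mh^d}\sum_iU_iU_i^\top,\qquad V=\frac1{mh^d}\sum_iU_iY_i.$$
Let $\hat\eta(x)$ be the constant coordinate of $\Gamma^{-1}V$, clipped to $[0,1]$. Set $\hat\eta(x)=0$ if $\Gamma$ is singular.

By Lemma 4, the least eigenvalue of $E\Gamma$ is at least a constant $2c_1>0$. Let $w$ be the coefficient vector of $u\mapsto T_x^\ell\eta(x+hu)$. By (H), $|E(V-\Gamma w)|\le Ch^\beta$.

Each entry of $\Gamma$ and of $V-\Gamma w$ is an average of $m$ i.i.d. variables whose absolute values and variances are at most $Ch^{-d}$. When $\Gamma\succeq c_1I$, we have $|\hat\eta(x)-\eta(x)|\le|V-\Gamma w|/c_1$. Bernstein's inequality therefore gives
$$P(|\hat\eta(x)-\eta(x)|>t)\le Ce^{-cmh^dt^2}\qquad\text{for }Ch^\beta\le t\le1.$$
For $t>1$ the probability is zero. Integrating this tail proves the lemma. ∎

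### 5.2 Small values of $\pi$

There is a constant $\pi_0>0$ such that, for $P\in\mathcal P_F$,
$$\pi\le3\pi_0\quad\Longrightarrow\quad P_X(\eta=\theta)\ge7/8.\tag{3}$$
Indeed, let $s=\max_A\eta\in(0,1]$. By Lemma 3, $\eta\ge s/2$ on a ball of radius $cs^{1/(\beta-\ell)}$ about a maximizer. Hence (D) gives $\pi\ge cs^{1+d/(\beta-\ell)}$. Since $H(s)<0$, we have $\theta<s$, and so $|f|\le s$ on $A$. By (M), $P_X(f\ne0)\le C_0s^\alpha$. This is at most $1/8$ once $\pi$ is small enough.

Thus the class is rigid when $\pi$ is small: $\theta$ is then the median of $\eta(X)$. This is what allows us to drop the assumption $\pi\ge p$.

### 5.3 The classifier

Since $\mathcal E\le1$, we may assume that $n$ exceeds any fixed constant. Let $m=\lfloor n/2\rfloor$. Build $\hat\eta$ from $m$ observations, and denote another $m$ observations by $(X_i,Y_i)_{i\le m}$.

Let $\hat\theta_1$ be the smallest zero in $[0,1]$ of
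$$\hat H(u)=\frac1m\sum_i\big[(\hat\eta(X_i)-u)_+-b^2u\,\hat\eta(X_i)\big].$$
It exists because $\hat H$ is continuous and $\hat H(0)\ge0\ge\hat H(1)$. Let $\hat\theta_2$ be an empirical median of the values $\hat\eta(X_i)$, and let $\hat\pi=m^{-1}\sum_iY_i$. Set
$$\hat\theta=\begin{cases}\hat\theta_1,&\hat\pi\ge2\pi_0,\\ \hat\theta_2,&\hat\pi<2\pi_0,\end{cases}\qquad\hat g=\mathbf 1\{\hat\eta\ge\hat\theta\}.$$

For the analysis, define
$$D=\frac1m\sum_i|\hat\eta(X_i)-\eta(X_i)|,\qquad\Delta=\sup_u\Big|\frac1m\sum_i\mathbf 1\{\eta(X_i)>u\}-P_X(\eta>u)\Big|.$$
We claim that, outside an event of probability at most $Ce^{-cm}$,
$$|\hat\theta-\theta|\le C(D+\Delta)\qquad\text{and}\qquad b^2\pi+P_X(\hat g=1)\ge c.\tag{4}$$
By Hoeffding's inequality we may assume $|\hat\pi-\pi|\le\pi_0$. It then suffices to prove (4) for $\hat\theta_1$ when $\pi\ge\pi_0$, and for $\hat\theta_2$ when $\pi\le3\pi_0$.

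*The threshold $\hat\theta_1$, when $\pi\ge\pi_0$.* The second inequality in (4) is immediate. For $z,u\in[0,1]$ we have $(z-u)_+=\int_u^1\mathbf 1\{z>v\}\,dv$, so $\sup_{[0,1]}|\hat H-H|\le(1+b^2)(D+\Delta)$. Since $H(u)+b^2\pi u$ is nonincreasing,
$$b^2\pi|\hat\theta_1-\theta|\le|H(\hat\theta_1)|\le(1+b^2)(D+\Delta).$$

*The threshold $\hat\theta_2$, when $\pi\le3\pi_0$.* By (3) and Hoeffding's inequality, we may assume that at least $3m/4$ indices satisfy $\eta(X_i)=\theta$. At least $m/4$ of these have $\hat\eta(X_i)\ge\hat\theta_2$, and at least $m/4$ have $\hat\eta(X_i)\le\hat\theta_2$. Hence $|\hat\theta_2-\theta|\le4D$. The DKW inequality, applied conditionally on $\hat\eta$, gives $P_X(\hat\eta\ge\hat\theta_2)\ge1/4$ outside an event of probability at most $2e^{-m/8}$. This proves (4).

### 5.4 Proof of Theorem 1(a)

Let $Z(x)=|\hat\eta(x)-\eta(x)|+D+\Delta$. Lemma 6, the independence of the two subsamples, Minkowski's inequality and DKW give
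$$\|Z(x)\|_q\le C\Big(h^\beta+\sqrt{q/(mh^d)}\Big)\qquad(x\in A,\ q\ge1).\tag{5}$$
If $\hat g(x)\ne g^*(x)$, then $|f(x)|\le|\hat\eta(x)-\eta(x)|+|\hat\theta-\theta|$. By (1) and (4), there is a constant $C_1$ with
$$E\,\mathcal E(\hat g)\le Ce^{-cm}+C\int|f(x)|\,P\big(C_1Z(x)\ge|f(x)|\big)\,dP_X(x).\tag{6}$$

Suppose $\bar\alpha<\infty$. Take $h=\min(r_0,1)m^{-1/(2\beta+d)}$ and $\varepsilon=m^{-\beta/(2\beta+d)}$. By (5) and Markov's inequality,
$$P(C_1Z(x)\ge t)\le C(\varepsilon/t)^{\bar\alpha+2}.$$
Split the integral in (6) over $\{0<|f|\le\varepsilon\}$ and the sets $\{2^j\varepsilon<|f|\le2^{j+1}\varepsilon\}$, $j\ge0$. By Proposition 5 it is at most
$$C\varepsilon^{1+\bar\alpha}\Big(1+\sum_{j\ge0}2^{j(1+\bar\alpha)}2^{-j(2+\bar\alpha)}\Big)\le CR_n(\bar\alpha).$$

Suppose $\bar\alpha=\infty$. Choose a small constant $h$ and $q=c_2m$, with $c_2$ small, so that (5) gives $\|C_1Z(x)\|_q\le t_0/e$. Then $P(C_1Z(x)\ge t_0)\le e^{-c_2m}$. By Proposition 5, the right side of (6) is at most $Ce^{-cn}$.

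For misclassification take $\hat\theta=1/2$. Then (6) holds directly, and the same argument proves the upper bound in (c). ∎

## 6. Lower bounds

### 6.1 Reduction to a geometric construction

Fix a smooth $\psi:\mathbb R^d\to[0,1]$ that equals 1 on $[0,1]^d$ and is supported in $(-1/2,3/2)^d$. For a cube $Q=z+[0,h]^d$, put $\psi_Q(x)=\psi((x-z)/h)$. Let $\chi=\psi_{[0,2]^d}$.

A *configuration* consists of:

- numbers $h\in(0,1]$ and $\varepsilon>0$, and a function $\varphi$ equal to either $0$ or $x_1^k$;
- a compact set $K\subset[0,2]^d$;
- cubes $Q_1,\dots,Q_N\subset[0,1]^d$ of side $h$, at mutual sup-norm distances at least $h$;
- a measurable set $S\subset K\cap\bigcup_jQ_j$.

For $\sigma\in\{\pm1\}^N$ put
$$\Phi_\sigma=\chi\varphi+\varepsilon\sum_j\sigma_j\psi_{Q_j}.$$
The bumps $\psi_{Q_j}$ have disjoint supports, and $\Phi_\sigma$ is supported in $(-1,3)^d$. We require the following, with a constant $B_0$ depending only on $d,\alpha,\beta$.

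1. For all $x\in K$ and integers $j\ge0$, $\ \lambda\{y\in K:|y-x|_\infty\le4\cdot2^{-j}\}\ge2^{-d(j+1)}$.
2. $\varepsilon\le B_0h^\beta$, and $\sigma_j\Phi_\sigma\ge\varepsilon/3$ on $S\cap Q_j$ for all $\sigma$ and $j$.
3. $\lambda\{x\in K:0<|\Phi_\sigma(x)|\le t\}\le B_0t^\alpha$ for all $\sigma$ and $t>0$.

**Lemma 7.** There are $r_*,C_*$, independent of the configuration, such that under the conditions of Theorem 1(b) every classifier has worst-case expected excess at least
$$c\,\varepsilon\,\lambda(S)\exp(-Cn\varepsilon^2h^d).\tag{7}$$
This holds on both $\mathcal P_F(p)$ and $\mathcal P_{01}$, even when $P_X$ is known.

*Proof.* We first treat the F-score. Put
$$\tau_0=\frac{1+p}2,\qquad\theta_0=\frac{\tau_0}{1+b^2\tau_0},\qquad G(z)=(z-\theta_0)_+-b^2\theta_0z.$$
Then $0<\theta_0<\tau_0<1$, $b^2\theta_0<1$ and $|G|\le1$ on $[0,1]$. For $z\ge\theta_0$ we have $G(z)=(1-b^2\theta_0)(z-\tau_0)$. A law has threshold $\theta_0$ exactly when $EG(\eta(X))=0$.

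We will choose a small constant $\kappa\in(0,1]$, depending only on $d,\mu_-,b,p$, and then small constants $a,\omega\in(0,1/3]$.

*The marginal.* Let $K'=\kappa K\cup\kappa(K-5e_1)$ and $w=\mu_-\lambda(K')$. Take $\kappa$ so small that
$$w\le2^{d+1}\mu_-\kappa^d\le1/2.$$
Let $W\subset\{x_1\ge2/\omega\}$ be a closed cube of volume $(1-w)/\mu_-$. Its side is at least $\kappa$. Let $P_X$ be uniform on $A=K'\cup W$, so that its density is $\mu_-$.

Given $x\in A$ and $r\le\kappa$, choose $j\ge0$ with $4\sqrt d\,\kappa2^{-j}\le r<8\sqrt d\,\kappa2^{-j}$. Using condition 1 if $x\in K'$, and a subcube of $W$ if $x\in W$, we get
$$\lambda(A\cap B(x,r))\ge(\kappa2^{-j-1})^d\ge\Big(\frac r{16\sqrt d}\Big)^d\ge(32\sqrt d)^{-d}\lambda(B(x,r)).$$
So (D) holds, with $r_*=\kappa$.

*The regression functions.* Fix a smooth $\zeta:\mathbb R\to[0,1]$ that equals 0 on $(-\infty,1]$ and 1 on $[2,\infty)$. For $\tau\in[\theta_0,1]$ let
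$$\eta_\sigma(x)=\theta_0+a\Phi_\sigma(x/\kappa)+a\Phi_{-\sigma}(x/\kappa+5e_1)+(\tau-\theta_0)\zeta(\omega x_1).$$
The three nonconstant terms have disjoint supports, and $\eta_\sigma=\tau$ on $W$.

Write $[v]_\beta$ for the least constant in the Taylor inequality of (H). It is a seminorm. The derivatives of order $j\le\ell+1$ of $\varepsilon\sum_i\sigma_i\psi_{Q_i}$ are bounded by $Ch^{\beta-j}$. Its Taylor remainder at distance $r$ is therefore at most
$$C\min(h^{\beta-\ell}r^\ell,\ h^{\beta-\ell-1}r^{\ell+1})\le Cr^\beta.$$
Consequently $\|\Phi_\sigma\|_\infty\le C'$ and $[\eta_\sigma]_\beta\le C'(a\kappa^{-\beta}+\omega^\beta)$, where $C'$ depends only on $d,\alpha,\beta$. Given $\kappa$, choose $a$ and $\omega$ so that (H) holds and
$$a\|\Phi_\sigma\|_\infty\le\tfrac12\min(\theta_0,1-\theta_0).\tag{8}$$

*The threshold.* At any point at most one bump is nonzero, so the unordered pair $\{\Phi_\sigma(x),\Phi_{-\sigma}(x)\}$ does not depend on $\sigma$. Hence
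$$I:=\int_{K'}G(\eta_\sigma)\,dP_X=\mu_-\kappa^d\int_K\big[G(\theta_0+a\Phi_\sigma)+G(\theta_0+a\Phi_{-\sigma})\big]\,d\lambda$$
depends on neither $\sigma$ nor $\tau$. Also $|I|\le w$. Set
$$\tau=\tau_0-\frac I{(1-w)(1-b^2\theta_0)}.$$
Then $|\tau-\tau_0|\le2w/(1-b^2\theta_0)$. For $\kappa$ small enough, this gives $(\theta_0+\tau_0)/2\le\tau\le1$ and $(1-w)\tau\ge p$. Thus $\pi\ge p$, and
$$EG(\eta_\sigma(X))=I+(1-w)G(\tau)=0.$$
Every law $P_\sigma$ defined by $(P_X,\eta_\sigma)$ therefore has threshold exactly $\theta_0$.

*The margin.* By condition 3 and the lower bound on $\tau-\theta_0$,
$$P_X(0<|\eta_\sigma-\theta_0|\le t)\le2\mu_-\kappa^dB_0(t/a)^\alpha+\Big(\frac{2t}{\tau_0-\theta_0}\Big)^\alpha=:C_*t^\alpha.$$
So $P_\sigma\in\mathcal P_F(p)$ for every $\sigma$.

*Assouad's argument.* Suppose $\sigma$ and $\sigma'$ differ in one coordinate. Then $\eta_\sigma$ and $\eta_{\sigma'}$ differ by at most $2a\varepsilon$, and only on a set of probability at most $Ch^d$. By (8), both are bounded away from 0 and 1 on that set. The Bernoulli divergence satisfies $\mathrm{KL}(u,v)\le(u-v)^2/(v(1-v))$, so
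$$\mathrm{KL}(P_\sigma^{\otimes n},P_{\sigma'}^{\otimes n})\le Cn\varepsilon^2h^d.$$
All the laws have the same marginal, so neither $P_X$ nor unlabeled data carry information about $\sigma$.

The denominator in (1) is at most $1+b^2$. By condition 2,
$$E_\sigma\mathcal E(\hat g)\ge c\varepsilon\sum_j\int_{\kappa(S\cap Q_j)}P_\sigma\big(\hat g(x)\ne\mathbf 1\{\sigma_j=1\}\big)\,dx.$$
Average over $\sigma$. In the $j$th term, pair the vectors that differ only in coordinate $j$. By the Bretagnolle–Huber inequality, the averaged integrand is at least $\frac14\exp(-Cn\varepsilon^2h^d)$. This proves (7).

For misclassification, take $\theta_0=1/2$ and $\tau=\tau_0=3/4$, and omit the threshold step. ∎

### 6.2 Proof of Theorem 1(b) and the lower bound in (c)

In Cases 1 and 2, take $h=2^{-i}$ with $i\ge1$ and $h\le n^{-1/(2\beta+d)}\le2h$. We will construct configurations with
$$\varepsilon\asymp h^\beta,\qquad\lambda(S)\ge c\varepsilon^{\bar\alpha}.\tag{9}$$
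Then $n\varepsilon^2h^d\le C$, and (7) gives the lower bound $c\varepsilon^{1+\bar\alpha}\ge cR_n(\bar\alpha)$.

**Case 1: $\alpha\beta\le d$.** This is the classical construction. Let $\varphi=0$ and $\varepsilon=h^\beta$. Let $K$ be the union of the $(2h)^{-d}$ cubes
$$2hz+[0,h]^d,\qquad z\in\{0,\dots,2^{i-1}-1\}^d.$$
Choose $N=\lceil(2h)^{\alpha\beta-d}\rceil$ of them as $Q_1,\dots,Q_N$, and let $S$ be their union. Since $1\le(2h)^{\alpha\beta-d}\le(2h)^{-d}$, this is possible, and $\lambda(S)\asymp\varepsilon^\alpha$.

If $j\ge i$, each $x\in K$ lies in a cube of side $2^{-j}$ contained in $K$. If $j<i$, the set $K$ fills the fraction $2^{-d}$ of each dyadic subcube of $[0,1]^d$ of side $2^{-j}$. This gives condition 1. Conditions 2 and 3 hold because $\Phi_\sigma=\sigma_j\varepsilon$ on $Q_j$ and $\Phi_\sigma=0$ on $K\setminus S$.

**Case 2: $\alpha\beta>d$ and $\alpha\le d$.** Here $1\le k<\beta$ and $k\bar\alpha=\max(k\alpha,1)\in[1,d]$. Set
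$$s=d-k\bar\alpha\in[0,d-1],\qquad J=\lceil i\beta/k\rceil+1,\qquad\rho=2^{-J},$$
and take $\varepsilon=(3\rho)^k$ and $\varphi=x_1^k$. Then $J\ge i+2$ and $\varepsilon\asymp h^\beta$.

*The tree.* For $j=0,\dots,J$, choose a family $\mathcal T_j$ of $\lceil2^{js}\rceil$ closed dyadic subcubes of $[0,1]^{d-1}$ of side $2^{-j}$. Choose them so that each member of $\mathcal T_{j+1}$ is a child of a member of $\mathcal T_j$. This is possible because
$$\lceil2^{(j+1)s}\rceil\le2^{d-1}\lceil2^{js}\rceil.$$
When $d=1$ we have $s=0$, and each $\mathcal T_j$ consists of the single point $[0,1]^0$.

To $Q\in\mathcal T_j$ attach the *box of level $j$*,
$$\widehat Q=[2^{-j},2^{1-j}]\times Q\subset\mathbb R^d.$$

Color each cube $h(z+[0,1]^{d-1})\in\mathcal T_i$ by $z\bmod2$. Give each cube of $\mathcal T_J$ the color of its ancestor in $\mathcal T_i$. Let $\mathcal T'$ be a largest color class in $\mathcal T_J$, so that $|\mathcal T'|\ge2^{1-d}2^{Js}$. Define
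$$S=\bigcup_{Q\in\mathcal T'}\widehat Q,\qquad K=S\cup\bigcup_{j=0}^{J-2}\ \bigcup_{Q\in\mathcal T_j}\widehat Q.$$
Level $J-1$ has been omitted. Thus $x_1\in[\rho,2\rho]$ on $S$, and $x_1\ge4\rho$ on $K\setminus S$.

Let $Q_1,\dots,Q_N$ be the cubes $[0,h]\times Q$, where $Q$ runs over the ancestors in $\mathcal T_i$ of members of $\mathcal T'$. These ancestors have the same color, so the $Q_j$ are at mutual sup-norm distances at least $h$. They cover $S$ because $2\rho\le h$. Moreover,
$$\lambda(S)\ge2^{1-d}\rho^{d-s}=2^{1-d}\rho^{k\bar\alpha}\ge c\varepsilon^{\bar\alpha},$$
which proves (9).

*Condition 1.* Let $x\in K$ lie in a box of level $j'$. If $j\ge j'$, that box contains a cube of side $2^{-j}$ containing $x$.

If $j<j'$, put $j''=\min(j,J-2)$, so that $j-1\le j''\le j$. Let $Q\in\mathcal T_{j''}$ be the ancestor of the base of the box containing $x$. Then $\widehat Q\subset K$ and $\lambda(\widehat Q)\ge2^{-dj}$. Both $x$ and $\widehat Q$ lie in $[0,2^{1-j''}]\times Q$, whose sup-norm diameter is at most $4\cdot2^{-j}$.

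*Condition 2.* On $S\cap Q_j$ we have $\Phi_\sigma=x_1^k+\sigma_j\varepsilon$ and $x_1^k\le(2\rho)^k\le2\varepsilon/3$. Hence
$$\sigma_j\Phi_\sigma\ge\varepsilon/3\ge x_1^k/2.$$

*Condition 3.* On $K\setminus S$ we have $\varepsilon\le(3/4)^kx_1^k$, so $\Phi_\sigma\ge x_1^k/4$. Together with the previous display, this gives
$$|\Phi_\sigma(x)|\ge x_1^k/4\qquad\text{for all }x\in K\text{ and all }\sigma.$$
The set $\{x\in K:|\Phi_\sigma(x)|\le t\}$ is therefore covered by the boxes of the levels $j$ with $2^{-j}\le(4t)^{1/k}$. Since $d-s=k\bar\alpha\ge1$, its measure is at most
$$\sum_{j:\,2^{-j}\le(4t)^{1/k}}2\cdot2^{js}2^{-jd}\le4(4t)^{\bar\alpha}.$$
Its measure is also at most $2^d$. Since $\bar\alpha\ge\alpha$, condition 3 follows.

**Case 3: $\bar\alpha=\infty$.** Take $K=S=Q_1=[0,1]^d$, $h=\varepsilon=1$ and $\varphi=0$. Conditions 1–3 are immediate, and (7) gives $ce^{-Cn}$.

This completes the proof of Theorem 1. ∎

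## 7. Proof of Corollary 2

Construct $\hat g$ as in Section 5 from half of the data. On the other half, let $\hat U$ and $\hat V$ be the empirical means of $Y\hat g(X)$ and $b^2Y+\hat g(X)$. Let $U$ and $V$ be their expectations given $\hat g$. Put $\tilde\theta=\hat U/\hat V\in[0,1]$, with $0/0=0$.

Since $F(\hat g)=U/V$ and $\hat U=\tilde\theta\hat V$,
$$|\tilde\theta-\theta|\le\mathcal E(\hat g)+\frac{|\hat U-U|+|\hat V-V|}{V}.$$
By (4), $V\ge c$ outside an event of probability at most $Ce^{-cn}$. On that exceptional event use $|\tilde\theta-\theta|\le1$. The numerator has expectation at most $Cn^{-1/2}$. Theorem 1(a) and $\bar\alpha\ge\alpha$ now give the upper bound. When $2\alpha\beta\ge d$, we have $R_n(\alpha)\le n^{-1/2}$.

For the lower bound, let $P_X$ be uniform on a cube of volume $1/\mu_-$. Take $\eta\equiv\tau$, with $\tau=\tau_0$ or $\tau=\tau_0+cn^{-1/2}$ for a small constant $c$. The threshold is $\theta=\tau/(1+b^2\tau)$, and $\tau-\theta\ge\tau_0-\theta_0$, so both laws lie in $\mathcal P_F(p)$. Their thresholds differ by at least $cn^{-1/2}$, while the divergence between the two laws of the sample is bounded. The Bretagnolle–Huber inequality gives the lower bound $cn^{-1/2}$. ∎
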